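\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{{\bf A short proof of the universal bound for a class of second order evolution equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi, Gobbino and Haraux proved that, when a superlinear restoring force dominates a superlinear damping in an abstract second order evolution equation, the energy at positive times admits a bound that does not involve the initial state.

We give a short proof of this theorem, with the same assumptions and the same exponent. By maximizing a weighted energy we find a time interval where the energy is constant up to a fixed factor, and we average over that interval the equation multiplied by the solution. No modified energy, small parameter or comparison lemma is needed.

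A change of weight gives their two universal decay theorems as well.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35B40, 35B45, 35L71, 35L90.
\end{abstract}

\section{Introduction}

An evolution equation has the universal bound property when, at each positive time, all its solutions lie in one bounded set, however large they were at the beginning. The model case is the equation
\[
y'+y^{1+\gamma}=0,\qquad \gamma>0,
\]
whose positive solutions satisfy $y(t)\leq(\gamma t)^{-1/\gamma}$ for every $t>0$. The reason is that a solution can stay comparable to a value $M$ only for a time of order $M^{-\gamma}$.

\bigskip

For second order equations the outcome depends on a competition between the damping and the restoring force. In the scalar case
\[
u''+|u'|^{\alpha}u'+|u|^{\beta}u=0,
\]
P.~Souplet~\cite{Souplet} showed that the property fails when $\alpha\geq\beta\geq 0$. When $0<\alpha<\beta$, M.~Abdelli and A.~Haraux~\cite{AH} bounded the energy of every solution by a fixed multiple of $\max\{t^{-1/\gamma_1},t^{-1/\gamma_2}\}$, where
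\begin{equation}
\gamma_1:=\frac{\alpha}{2},
\qquad
\gamma_2:=\frac{\beta-\alpha}{(\alpha+1)(\beta+2)}.
\label{defn:g12}
\end{equation}

The passage to infinite dimension is due to M.~Ghisi, M.~Gobbino and A.~Haraux~\cite{GGH}. Their abstract theorem covers the wave equation
\begin{equation}
u_{tt}-\Delta u+|u|^{\beta}u+|u_t|^{\alpha}u_t=0
\label{eqn:wave}
\end{equation}
in a bounded domain, as well as plate and Kirchhoff equations. A recent survey of the subject is~\cite{Survey}.

Both~\cite{AH} and~\cite{GGH} rely on a perturbation of the energy $E$, which in~\cite{GGH} is
\[
\Phi=E+\ep E^{\gamma}\langle u,u'\rangle,
\qquad
\gamma=\min\{\gamma_1,\gamma_2\}.
\]
One proves that $\Phi$ is equivalent to $E$, differentiates it, and absorbs the error terms by repeated use of Young's inequality and of the smallness of $\ep$. The resulting differential inequality is then integrated by means of Ghidaglia's lemma~\cite[Lemma~III.5.1]{Temam}.

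\bigskip

In this paper we show that all these steps can be avoided. Let $t_*$ be a maximum point of $\min\{t,1\}^{1/\gamma}E(t)$, and let $M=E(t_*)$. By maximality, the energy is comparable to $M$ in the interval of length $\tau=\min\{t_*,1\}/2$ that ends at $t_*$. We multiply the equation by $u'$ and by $u$, and we integrate over this interval. H\"older's inequality then shows that $\tau M^{\gamma}$ is bounded, and this is the theorem. The two exponents (\ref{defn:g12}) come out of the computation.

Both ingredients are classical. Integrating these two identities over a time interval and applying H\"older's inequality is the basis of M.~Nakao's method for decay estimates~\cite{Nakao}, where the intervals have unit length. Maximizing a weighted quantity in order to control it near the maximum point is a standard device in interior estimates, see for instance R.~Schoen~\cite{Schoen} and the doubling lemma of P.~Pol\'a\v{c}ik, P.~Quittner and P.~Souplet~\cite{PQS}. Our contribution is the observation that the two together prove the abstract theorems of~\cite{GGH}. No result from these papers is used in our proofs.

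\bigskip

The paper is organized as follows. Section~\ref{sec:functional} recalls the assumptions. Section~\ref{sec:abstract} contains the proof of the universal bound (Theorem~\ref{thm:ubp}), followed by the universal decay (Theorem~\ref{thm:ud}). In section~\ref{sec:pde} we specialize to (\ref{eqn:wave}), and in section~\ref{sec:open} we discuss what cannot be improved.

\section{Functional setting}\label{sec:functional}

We work in the framework of~\cite{GGH}. Thus $V\subseteq H\subseteq V'$ is a Hilbert triple, $X$ and $Y$ are Banach spaces, and all the imbeddings
\begin{equation}
V\subseteq Y\subseteq X\subseteq H\subseteq X'\subseteq Y'\subseteq V'
\label{spaces}
\end{equation}
are continuous. The equation is
\begin{equation}
u''(t)+\nabla F(u(t))+g(t,u'(t))=0,
\qquad t\in(0,T).
\label{eqn:abstract}
\end{equation}

In the following list $\alpha$, $\beta$, $\delta_i$, $D_4$ are positive constants and $C_1,\ldots,C_4$ are nonnegative constants. The inequalities are required for all $u$ and $v$ in $V$ and almost all $t$.
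\begin{itemize}
\item[(F1)] $F\in C^1(V,\re)$, with gradient $\nabla F:V\to V'$.
\item[(F2)] $F(u)\geq\delta_1\|u\|_Y^{\beta+2}-C_1$.
\item[(F3)] $\langle\nabla F(u),u\rangle_{V',V}\geq\delta_2F(u)-C_2$.
\item[(G1)] $g:(0,T)\times V\to V'$, and $g(\cdot,z(\cdot))\in L^1((0,T),V')$ whenever $z\in L^\infty((0,T),V)$.
\item[(G2)] $\langle g(t,v),v\rangle_{V',V}\geq\delta_3\|v\|_X^{\alpha+2}-C_3$.
\item[(G3)] $g$ takes its values in $X'$, and $\|g(t,v)\|_{X'}\leq D_4\|v\|_X^{\alpha+1}+C_4$.
\end{itemize}

Only for the second decay estimate we shall also assume that, for some positive $\delta_4$ and $C_5$,
\begin{equation}
F(u)\geq\delta_4\|u\|_H^2
\quad\mbox{and}\quad
\|u\|_X^{\alpha+2}\leq C_5\left(\|u\|_H^2+\|u\|_Y^{\beta+2}\right)
\qquad\forall u\in V.
\label{hp:extra}
\end{equation}

\begin{defn}[Strong solutions]
We call $u$ a \emph{strong solution} in $(0,T)$ if it belongs to $W^{1,\infty}((0,T),V)\cap W^{2,1}((0,T),V')$ and satisfies (\ref{eqn:abstract}) in $L^1((0,T),V')$. We call it a strong solution in $(0,+\infty)$ if this happens for every $T>0$.
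\end{defn}

For a strong solution, the functions
\[
E_0(t):=\frac12\|u'(t)\|_H^2+F(u(t)),
\qquad
P(t):=\langle u(t),u'(t)\rangle_H
\]
are absolutely continuous in $[0,T]$, and almost everywhere
\begin{align}
E_0'&=-\langle g(t,u'),u'\rangle_{V',V},
\label{id:E}\\
P'&=\|u'\|_H^2-\langle\nabla F(u),u\rangle_{V',V}-\langle g(t,u'),u\rangle_{V',V}.
\label{id:P}
\end{align}
These are the usual identities obtained by testing the equation with $u'$ and with $u$. They follow from the chain rule for $F(u)$ and from the product rule for functions in $L^\infty((0,T),V)\cap W^{1,1}((0,T),V')$, which one checks by mollifying in time.

A constant is called \emph{structural} if it depends only on $\alpha$, $\beta$, the norms of the imbeddings (\ref{spaces}), and the constants in the assumptions in force. In particular, it depends neither on $u$ nor on $T$. We write $A\lesssim B$ when $A\leq KB$ for a structural constant $K>0$.

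\section{Abstract results}\label{sec:abstract}

\subsection{Universal bound for all positive times}

The following is the main result of~\cite{GGH} (Theorem~3.2 there).

\begin{thm}[Universal bound]\label{thm:ubp}
Assume (F1)--(F3) and (G1)--(G3) with $0<\alpha<\beta$, and let $\gamma:=\min\{\gamma_1,\gamma_2\}$, with $\gamma_1$ and $\gamma_2$ as in (\ref{defn:g12}).

Then there is a structural constant $\Gamma$ such that, for every $T>0$, every strong solution to (\ref{eqn:abstract}) in $(0,T)$ satisfies
\begin{equation}
\|u'(t)\|_H^2+F(u(t))\leq\Gamma\left(t^{-1/\gamma}+1\right)
\qquad\forall t\in(0,T).
\label{th:ubp}
\end{equation}
\end{thm}

\begin{proof}
Set $E:=E_0+C_1+1$ and $b:=1/(\beta+2)$. By (F2) we have $E\geq1+\frac12\|u'\|_H^2+\delta_1\|u\|_Y^{\beta+2}$, and therefore
\begin{equation}
\|u\|_X\lesssim E^{b},
\qquad
|P|\lesssim E^{b+1/2}.
\label{est:size}
\end{equation}
Identity (\ref{id:E}) with (G2), and identity (\ref{id:P}) with (F3) and (G3), give
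\begin{align}
E'+\delta_3\|u'\|_X^{\alpha+2}&\leq C_3,
\label{est:E}\\
P'+\delta_2E&\lesssim\|u'\|_X^2+E^{b}\left(\|u'\|_X^{\alpha+1}+1\right).
\label{est:P}
\end{align}

\subparagraph{\textmd{\textit{Choice of the interval}}}

Let $w(t):=\min\{t,1\}^{1/\gamma}$, and let $t_*>0$ be a maximum point of the continuous function $wE$ in $[0,T]$. Set
\[
M:=E(t_*),
\qquad
\tau:=\tfrac12\min\{t_*,1\},
\qquad
I:=[t_*-\tau,t_*].
\]
The maximum of $wE$ equals $(2\tau M^\gamma)^{1/\gamma}$, and the left-hand side of (\ref{th:ubp}) is at most $2E$. So it suffices to prove that $\tau M^\gamma\lesssim1$.

For $t\in I$ we have $w(t)\geq\tau^{1/\gamma}=2^{-1/\gamma}w(t_*)$, and thus $E(t)\leq2^{1/\gamma}M$ by maximality. On the other hand, (\ref{est:E}) gives $M\leq E(t)+C_3\leq(1+C_3)E(t)$. Hence
\begin{equation}
M\lesssim E(t)\lesssim M
\qquad\forall t\in I.
\label{est:flat}
\end{equation}

\subparagraph{\textmd{\textit{Averaging over the interval}}}

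Integrating (\ref{est:E}) over $I$ we find that $\int_I\|u'\|_X^{\alpha+2}\,dt\lesssim M$, so that by H\"older's inequality
\[
\frac1\tau\int_I\|u'\|_X^k\,dt\lesssim\left(\frac M\tau\right)^{\frac{k}{\alpha+2}}
\qquad\mbox{for }k=2\mbox{ and }k=\alpha+1.
\]
Now we average (\ref{est:P}) over $I$, and we bound $P$ at the endpoints by (\ref{est:size}). Because of (\ref{est:flat}) we obtain
\begin{equation}
M\lesssim\frac{M^{b+1/2}}{\tau}
+\left(\frac M\tau\right)^{\frac{2}{\alpha+2}}
+M^{b}\left(\frac M\tau\right)^{\frac{\alpha+1}{\alpha+2}},
\label{est:key}
\end{equation}
where the contribution of the final $1$ in (\ref{est:P}) is included in the last term, since $M/\tau\geq1$. After division by $M$, this reads
\begin{equation}
1\lesssim\left(\tau M^{\gamma_0}\right)^{-1}
+\left(\tau M^{\gamma_1}\right)^{-\frac{2}{\alpha+2}}
+\left(\tau M^{\gamma_2}\right)^{-\frac{\alpha+1}{\alpha+2}},
\label{est:three}
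\end{equation}
where
\[
\gamma_0:=\frac12-b=\frac{\gamma_1+(\alpha+1)\gamma_2}{\alpha+2}
\]
lies between $\gamma_1$ and $\gamma_2$. One of the three terms in (\ref{est:three}) is at least a third of their sum, and therefore $\tau M^{\gamma_i}\lesssim1$ for some $i\in\{0,1,2\}$. Since $M\geq1$ and $\gamma\leq\gamma_i$, we conclude that $\tau M^\gamma\lesssim1$.
\end{proof}

\begin{rmk}\label{rmk:weak}
The regularity of $u$ plays a very small role.
\begin{itemize}
\item Nothing is needed at $t=0$. If $u$ is a strong solution only in compact subintervals of $(0,T)$, we apply the theorem with initial time $s>0$, and we let $s\to0^+$ in the bound $\Gamma((t-s)^{-1/\gamma}+1)$.
\item The proof uses only the continuity of $E$, the bounds (\ref{est:size}), and the integrals of (\ref{est:E}) and (\ref{est:P}) over time intervals. In particular, an energy inequality can replace the energy identity.
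\end{itemize}
Both comments apply also to Theorem~\ref{thm:ud} below.
\end{rmk}

\subsection{Universal decay at infinity}

When the constants $C_1,\ldots,C_4$ vanish, the argument works at all energy levels and on intervals of any length. The two statements below contain Theorems~3.3 and~3.4 of~\cite{GGH}, respectively.

\begin{thm}[Universal decay]\label{thm:ud}
Assume (F1)--(F3) and (G1)--(G3) for every $T>0$, with fixed constants such that $0<\alpha<\beta$ and $C_1=C_2=C_3=C_4=0$. Let $u$ be a strong solution to (\ref{eqn:abstract}) in $(0,+\infty)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item For every $t>0$ we have $E_0(t)\lesssim\max\{t^{-1/\gamma_1},t^{-1/\gamma_2}\}$.
\item If (\ref{hp:extra}) holds too, then $E_0(t)\lesssim t^{-2/\alpha}$ for every $t\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Now $E_0$ is nonnegative and nonincreasing. Estimates (\ref{est:size})--(\ref{est:P}) hold with $E_0$ in place of $E$, with $C_3=0$, and without the final $1$ in (\ref{est:P}). Let $\gamma:=\min\{\gamma_1,\gamma_2\}$ as before. We take
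\[
w(t):=\min\{t^{1/\gamma_1},t^{1/\gamma_2}\}\ \mbox{ for (1)},
\qquad
w(t):=\min\{t^{1/\gamma_1},t^{1/\gamma}\}\ \mbox{ for (2)}.
\]

Fix $T>0$, let $t_*$ maximize $wE_0$ in $[0,T]$, and set $M:=E_0(t_*)$. It is enough to show that $w(t_*)M\lesssim1$, so we can assume that $t_*$ and $M$ are positive. Let $\tau:=t_*/2$ and $I:=[\tau,2\tau]$. Since $w$ is increasing and $w(2\tau)\leq2^{1/\gamma}w(\tau)$, we have $M\leq E_0\leq2^{1/\gamma}M$ in $I$.

\subparagraph{\textmd{\textit{Statement (1)}}}

Averaging over $I$ gives (\ref{est:three}) exactly as before, and hence $t_*^{1/\gamma_i}M\lesssim1$ for some $i\in\{0,1,2\}$. This suffices, because $w(t)\leq t^{1/\gamma_i}$ for all three indices.

\subparagraph{\textmd{\textit{Statement (2)}}}

By (\ref{hp:extra}) and (F2) we can replace (\ref{est:size}) with $\|u\|_X\lesssim E_0^{1/(\alpha+2)}$ and $|P|\lesssim E_0$. In (\ref{est:key}) the first term becomes $M/\tau$, and the factor $M^b$ in the last one becomes $M^{1/(\alpha+2)}$. Dividing by $M$ we get
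\[
1\lesssim\tau^{-1}+\left(\tau M^{\gamma_1}\right)^{-\frac{2}{\alpha+2}}+\tau^{-\frac{\alpha+1}{\alpha+2}}.
\]
Thus either $t_*^{1/\gamma_1}M\lesssim1$, or $t_*\lesssim1$. In the second case Theorem~\ref{thm:ubp} gives $t_*^{1/\gamma}M\lesssim1$. In both cases $w(t_*)M\lesssim1$.
\end{proof}

\section{Universal bound/decay for PDEs}\label{sec:pde}

Since the assumptions are unchanged, the applications to wave, plate and Kirchhoff equations in~\cite[section~4]{GGH} follow from the results above. We describe only the model case (\ref{eqn:wave}), to show that weak solutions can be treated without approximating them by strong ones.

Let $\Omega\subseteq\re^N$ be a smooth bounded open set, and let $\alpha$ and $\beta$ be positive with $(N-2)\beta\leq2$. We take $V:=H^1_0(\Omega)$ for Dirichlet conditions, $V:=H^1(\Omega)$ for Neumann conditions, and
\[
H:=L^2(\Omega),\qquad X:=L^{\alpha+2}(\Omega),\qquad Y:=L^{\beta+2}(\Omega),
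\]
\[
F(u):=\frac12\|\nabla u\|_H^2+\frac{1}{\beta+2}\|u\|_Y^{\beta+2},
\qquad
g(t,v):=|v|^\alpha v.
\]

By an \emph{energy solution} we mean a function $u\in C^0([0,+\infty),V)\cap C^1([0,+\infty),H)$ that solves (\ref{eqn:wave}) weakly, with test functions in $V\cap X$, and satisfies
\begin{equation}
E_0(t)+\int_s^t\|u'(r)\|_X^{\alpha+2}\,dr\leq E_0(s)
\qquad\mbox{whenever }0\leq s\leq t.
\label{ineq:energy}
\end{equation}
Such solutions exist for all initial data in $V\times H$ (see~\cite{Haraux87}).

\begin{prop}[Semilinear wave equation -- Universal bound/decay]
If $\alpha<\beta$, every energy solution to (\ref{eqn:wave}) satisfies statement~(1) of Theorem~\ref{thm:ud}. In the Dirichlet case it also satisfies the estimate in statement~(2).
\end{prop}

\begin{proof}
The assumptions hold with $\delta_1=1/(\beta+2)$, $\delta_2=2$, $\delta_3=D_4=1$ and $C_1=\cdots=C_4=0$. In the Dirichlet case, (\ref{hp:extra}) follows from Poincar\'e's inequality and from $y^{\alpha+2}\leq y^2+y^{\beta+2}$ for $y\geq0$.

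The integrated form of (\ref{est:E}) is (\ref{ineq:energy}). The equation shows that $u''$ is locally integrable with values in $V'$, so mollifying in time gives (\ref{id:P}), and hence (\ref{est:P}). By Remark~\ref{rmk:weak}, nothing else is needed.
\end{proof}

\section{Negative results and open problems}\label{sec:open}

The condition $\alpha<\beta$ is what makes $\gamma_2$ positive. Inequality (\ref{ineq:energy}) and H\"older's inequality also show that this exponent is not an artifact of the method.

\begin{prop}[Lower bound for large data]
In the setting of section~\ref{sec:pde}, with no order assumed between $\alpha$ and $\beta$, let $\varphi\in C_c^\infty(\Omega)$ be nonzero.

Then there exists $c>0$ such that, for every $R\geq1$, any energy solution with $u(0)=R\varphi$ and $u'(0)=0$ satisfies
\[
E_0(t)\geq cR^{\beta+2}
\qquad\mbox{for }0\leq t\leq cR^{\frac{\alpha-\beta}{\alpha+1}}.
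\]
\end{prop}

\begin{proof}
Here constants may depend on $\varphi$, but not on $R$. Since $E_0(0)\lesssim R^{\beta+2}$, in the given range of times we have
\[
\|u(t)-R\varphi\|_H\lesssim\int_0^t\|u'(r)\|_X\,dr
\lesssim t^{\frac{\alpha+1}{\alpha+2}}R^{\frac{\beta+2}{\alpha+2}}
\leq c^{\frac{\alpha+1}{\alpha+2}}R.
\]
If $c$ is small, this forces $\|u(t)\|_H\geq R\|\varphi\|_H/2$. The conclusion follows from $\|u(t)\|_H^{\beta+2}\lesssim E_0(t)$, after reducing $c$ if necessary.
\end{proof}

Letting $R\to+\infty$ we obtain two consequences, for both boundary conditions.
\begin{itemize}
\item If $\alpha<\beta$, at the end of the given range of times the energy is at least a fixed multiple of $t^{-1/\gamma_2}$. Hence the exponent in Theorem~\ref{thm:ubp} is sharp for (\ref{eqn:wave}) as $t\to0^+$ whenever $\gamma_2\leq\gamma_1$.
\item If $\alpha>\beta$ there is no universal bound at any positive time, and if $\alpha=\beta$ there is none at small times. For $\beta>0$ and $(N-2)\beta\leq2$, this gives a Dirichlet counterexample of the kind asked for in~\cite[Open problem~1]{GGH}.
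\end{itemize}

Our argument does not address the optimality of the decay rate $t^{-2/\alpha}$ as $t\to+\infty$ in the Dirichlet case, for which we refer to~\cite[Open problem~2]{GGH}.

\end{document}
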